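# Quantum Decoherence for All Bounded Observables and Arbitrary Spectrum.

Claude

*Autonomous unpublished manuscript*

**Abstract.** Castagnino and Laura proved that a closed system with absolutely continuous spectrum and one bound level decoheres for a restricted space of observables. Here the Hamiltonian, the state and the bounded observable are arbitrary. The largest interference that survives at long times is found, within a factor 4, from a variational formula written in a pointer basis. This gives a necessary and sufficient condition for decoherence. For pure states the largest fluctuation over any finite time interval is found within a logarithmic factor. A Hamiltonian is constructed for which every state decoheres, in the time mean, for all bounded observables.

## I. Introduction.

The state $\rho$ of a closed system and an observable $O$ are related through the mean value

$$f_O(t)=\mathrm{Tr}\,(\rho(t)O),\qquad \rho(t)=e^{-iHt}\rho\,e^{iHt}.\tag{1}$$

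Castagnino and Laura [1] based their theory of decoherence on these numbers. They took a Hamiltonian with absolutely continuous spectrum and one bound level, and observables made of a conserved part plus a regular kernel. They showed that $f_O(t)\to(\rho_*|O)$, where the functional $\rho_*$ is diagonal in a *final pointer basis*.

We remove both restrictions. From now on $H$ is any self-adjoint operator on a separable Hilbert space $\mathcal H$, $\rho$ is any density operator, and $O$ is any bounded self-adjoint operator. We call $\mu$ the energy distribution of $\rho$, and we write $\langle\cdot\rangle_T$ for the average over $0\le t\le T$. In this generality decoherence can fail, and we want to know by how much. The problem has two parts.

(a)- *The final regime.* Let $\rho_\gamma$ be the state obtained by multiplying the energy kernel $\rho(x,y)$ by $e^{-(x-y)^2/2\gamma^2}$. It is a Gaussian time average of $\rho(t)$, and as $\gamma\to0$ it loses all interference between different energies. The interference that $O$ still detects at long times, and its worst case, are

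$$F(O)=\sup_{\gamma>0}\,\limsup_{T\to\infty}\big\langle|\mathrm{Tr}[(\rho(t)-\rho_\gamma(t))O]|^2\big\rangle_T,\qquad \Phi=\sup_{\|O\|\le1}F(O).\tag{2}$$

(b)- *Finite times.* The worst fluctuation over an interval of length $T$ is

$$\Delta_T=\sup_{\|O\|\le1}\big\langle|f_O-\langle f_O\rangle_T|^2\big\rangle_T^{1/2}.\tag{3}$$

We will construct a number $K$ from the energy kernel of $\rho$, and a number $S_T$ from $\mu$, such that

$$K/4\le\Phi\le K,\tag{4}$$

$$S_T/10\le\Delta_T\le61\,S_T\,\big(3+\log_2(1/S_T)\big).\tag{5}$$

The lower bound in (5) is for pure states. The other three bounds hold for all states.

Two remarks explain definition (2).

i.- Suppose that $O$ is conserved plus compact, as are the bounded observables of [1] with square integrable kernel, or else that $H$ has pure point spectrum. By the RAGE theorem [2], $f_O$ is then an almost periodic function plus a term that vanishes in the mean square. So it has a time average $(\rho_*|O)$, and Parseval's identity gives
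$$F(O)=\lim_{T\to\infty}\langle|f_O-(\rho_*|O)|^2\rangle_T .$$
Thus $F$ is the usual mean square distance to the final state, and it vanishes in the case treated in [1].

ii.- If $\mu$ has a continuous part, no final value exists for all bounded observables at once. If the averages $\langle\rho(t)\rangle_n$, $n=1,2,\dots$, converged on all of them, the limit would be a density operator, because the trace class is weakly sequentially complete [3]. It would be stationary, with energy distribution $\mu$. But a stationary density operator is a mixture of eigenvectors of $H$. This is why (2) compares $\rho(t)$ with $\rho_\gamma(t)$.

In section II we prove (4) and draw its consequences. In section III we prove (5). Section IV contains comments and conclusions. Appendix A compares the results with earlier work, and appendix B gives an example of complete decoherence.

## II. Decoherence.

### A. Ladder operators and the pointer basis.

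Write $A(t)=e^{iHt}Ae^{-iHt}$. For a positive functional $\varphi$, in particular for a density operator, put
$$\|A\|_\varphi^2=\tfrac12\varphi(A^\dagger A+AA^\dagger).$$
A *ladder operator* of frequency $\nu$ is a bounded $B$ with $B(t)=e^{i\nu t}B$. Given a density operator $\tau$, let $\kappa_\tau(\nu)$ be the least constant, possibly infinite, such that

$$|\mathrm{Tr}\,\rho B|^2\le\kappa_\tau(\nu)\,\|B\|_\tau^2\tag{6}$$

for all these $B$. We define
$$\kappa_\tau=\sup_{\nu\ne0}\kappa_\tau(\nu),\qquad K=\inf_\tau\kappa_\tau .$$
Replacing $\tau$ by $(1-\epsilon)\tau+\epsilon\rho$ multiplies $\kappa_\tau$ by at most $(1-\epsilon)^{-1}$. So the infimum may be restricted to *reference states*, namely those with $\rho\le c\tau$ for some $c$.

Fix a reference state and $\nu\neq0$. Take a finite measure of maximal spectral type for $H$, and let $\sigma$ be the sum of its translates by the multiples of $\nu$. Then $\sigma$ is $\nu$-periodic, and $\mathcal H$ is a reducing subspace of $L^2(\sigma;\ell^2)$, where $H$ multiplies by the energy $x$. We may work in this larger space. Indeed, compressing a ladder operator to $\mathcal H$ gives a ladder operator with the same mean value, and increases neither $\|B\|$ nor $\|B\|_\tau$.

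Purify $\tau$ by a vector $\psi\in\mathcal H\otimes\mathcal H'$. Since $\rho\le c\tau$, there is an operator $0\le D\le c$ on $\mathcal H'$ such that $\mathrm{Tr}\,\rho A=\langle\psi,AD\psi\rangle$. For $\tau=\rho$ we take $D=1$. At each energy choose, measurably, a Schmidt decomposition

$$\psi(x)=\sum_r\sqrt{\tau_r(x)}\;|x,r\rangle\otimes u_r(x),\tag{7}$$

and complete both families to orthonormal bases, with weight zero for the added vectors. The basis $|x,r\rangle$ diagonalizes $\tau(x,x)$. For $\tau=\rho$ it is the final pointer basis of [1].

Abbreviate $\tau_r=\tau_r(x)$, $\tau_s'=\tau_s(x+\nu)$ and $W_{rs}=\langle u_r(x),Du_s(x+\nu)\rangle$. In this basis the kernel of $\rho$ is $\rho_{rs}(x,x+\nu)=\sqrt{\tau_r\tau_s'}\;\overline{W_{rs}}$. Omitting terms with zero denominator, define

$$I(\nu)=\int\sum_{r,s}\frac{2\,|\rho_{rs}(x,x+\nu)|^2}{\tau_r(x)+\tau_s(x+\nu)}\,d\sigma(x).\tag{8}$$

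We show in two steps that $\kappa_\tau(\nu)=I(\nu)$.

1.- Let $B$ carry the fibre at $x$ to the fibre at $x+\nu$ by the matrix
$$b_{sr}=\frac{2\sqrt{\tau_r\tau_s'}}{\tau_r+\tau_s'}\,W_{rs}.$$
The prefactor is the scalar product in $L^2(0,\infty)$ of $\sqrt{2\tau_r}\,e^{-\tau_rt}$ and $\sqrt{2\tau_s'}\,e^{-\tau_s't}$, whose norms are at most one. Entrywise multiplication by such a matrix does not increase the operator norm. So $B$ is a bounded ladder operator, and substitution gives

$$\mathrm{Tr}\,\rho B=\|B\|_\tau^2=I(\nu),\qquad\|B\|\le\|D\|.\tag{9}$$

Hence $\kappa_\tau(\nu)\ge I(\nu)$.

2.- Let $X(x)$ be a bounded function whose values are Hilbert–Schmidt operators on $\mathcal H'$. With $X_{rs}=\langle u_r(x),X(x+\nu)u_s(x+\nu)\rangle$, put

$$\begin{aligned}J(X)&=\|X(H)\psi\|^2+\|(D-X(H+\nu)^\dagger)\psi\|^2\\&=\int\sum_{r,s}\big(\tau_s'|X_{rs}|^2+\tau_r|W_{rs}-X_{rs}|^2\big)\,d\sigma.\end{aligned}\tag{10}$$

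Take $X_{rs}=\tau_rW_{rs}/(\tau_r+\tau'_s)$ for $r,s\le N$, and zero otherwise. Each summand is at most $\tau_r|W_{rs}|^2$, and $\sum_s|W_{rs}|^2\le\|D\|^2$. Dominated convergence gives $J(X)\to I(\nu)/2$ as $N\to\infty$.

Now $J$ is continuous in the $L^2$ norm of a finite measure, the energy distribution of $\tau$ plus its translate by $\nu$. Exponentials are total in $L^2$ of any finite measure. So for each $\epsilon>0$ there is a finite sum $X(x)=\sum_je^{it_jx}c_j$ with $2J(X)\le I(\nu)+\epsilon$.

The $c_j$ commute with every bounded operator $A$ on $\mathcal H$, and $Ae^{-itH}=e^{-itH}A(t)$. Therefore

$$\begin{aligned}\mathrm{Tr}\,\rho A={}&\langle X(H)\psi,A\psi\rangle+\langle A^\dagger\psi,(D-X(H+\nu)^\dagger)\psi\rangle\\&+\sum_j\big\langle e^{it_jH}c_j\psi,\,(e^{-i\nu t_j}A(t_j)-A)\psi\big\rangle.\end{aligned}\tag{11}$$

By the Cauchy–Schwarz inequality,

$$|\mathrm{Tr}\,\rho A|\le(I(\nu)+\epsilon)^{1/2}\|A\|_\tau+C\sum_j\|A(t_j)-e^{i\nu t_j}A\|_\tau,\tag{12}$$

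where $C$ and the $t_j$ do not depend on $A$. The last sum vanishes for a ladder operator. Thus *$\kappa_\tau(\nu)$ equals the pointer basis expression (8).*

### B. Decoherence in the energy.

We now pass from ladder operators to arbitrary observables. Let
$$V_\tau(O)=\limsup_{T\to\infty}\langle\mathrm{Tr}\,\tau(t)O^2\rangle_T\le\|O\|^2 .$$

We may suppose that $O(t)$ is norm continuous. To see this, smooth $O(t)$ with a narrow Gaussian in time. By convexity this does not increase $V_\tau$. It changes $f_O$ uniformly as little as we wish, since $\rho(t)$ is uniformly continuous in trace norm.

Fix $\gamma$ and a sequence $T_n\to\infty$ that attains the upper limit in (2). Let $M$ be the limit of $\langle\cdot\rangle_{T_n}$ along a free ultrafilter. It is a translation invariant mean on bounded continuous functions. The functions
$$s\mapsto M[f_O(t)f_O(t+s)],\qquad s\mapsto M[\mathrm{Re}\,\mathrm{Tr}\,\tau\,O(t)O(t+s)]$$
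are continuous and positive definite. By Bochner's theorem they are the Fourier transforms of finite positive measures $n$ and $m$, and $m(\mathbb R)\le V_\tau(O)$.

For an integrable $k$ put $O_k=\int k(s)O(s)\,ds$ and $\hat k(\lambda)=\int k(s)e^{i\lambda s}ds$. Then

$$M\big[|f_{O_k}(t)|^2\big]=\int|\hat k|^2dn,\qquad M\big[\|O_k(t)\|_\tau^2\big]=\int|\hat k|^2dm.\tag{13}$$

Let $\hat k$ be smooth and supported in $|\lambda-\nu|<\eta$. The operator $O_k(t_j)-e^{i\nu t_j}O_k$ corresponds to the multiplier $(e^{i\lambda t_j}-e^{i\nu t_j})\hat k$, whose modulus is at most $\eta|t_j||\hat k|$. Apply (12) to $A=O_k(t)$ and use Minkowski's inequality for $M$:

$$\int|\hat k|^2dn\le\Big[(\kappa_\tau+\epsilon)^{1/2}+C\eta\sum_j|t_j|\Big]^2\int|\hat k|^2dm.\tag{14}$$

So every $\nu\ne0$ has a neighbourhood on which $n\le(\kappa_\tau+2\epsilon)m$. Countably many of these cover $\mathbb R\setminus\{0\}$. As $\epsilon$ is arbitrary, $n\le\kappa_\tau m$ away from the origin. The upper limit in (2) is therefore
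$$\int\big(1-e^{-\lambda^2/2\gamma^2}\big)^2dn(\lambda)\le\kappa_\tau V_\tau(O).$$

Conversely, if $B$ is a ladder operator of nonzero frequency, then
$$F(B+B^\dagger)=2|\mathrm{Tr}\,\rho B|^2,\qquad V_\tau(B+B^\dagger)=2\|B\|_\tau^2 .$$
We have proved:

**Theorem 1.** *For every $H$, $\rho$ and reference state $\tau$, all bounded observables satisfy*

$$F(O)\le\kappa_\tau\,V_\tau(O).\tag{15}$$

*No smaller constant is possible.*

### C. The converse and the main result.

It remains to see that some $\tau$ nearly attains $\Phi$. We use Haagerup's form of the little Grothendieck inequality [4]. For a bounded linear map $u$ from a C\*-algebra to a Hilbert space, there are states $\varphi_1,\varphi_2$ with
$$\|u(A)\|^2\le\|u\|^2\,[\varphi_1(A^\dagger A)+\varphi_2(AA^\dagger)].$$

Suppose also that $\|u(A^\dagger)\|=\|u(A)\|$, and that $\|u(O)\|^2\le\Lambda\|O\|^2$ for self-adjoint $O$. The parallelogram law gives $\|u(O_1+iO_2)\|^2=\|u(O_1)\|^2+\|u(O_2)\|^2$, so $\|u\|^2\le2\Lambda$. Averaging Haagerup's inequality over $A$ and $A^\dagger$, with $\varphi=(\varphi_1+\varphi_2)/2$, we obtain

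$$\|u(A)\|^2\le4\Lambda\,\|A\|_\varphi^2.\tag{16}$$

Fix a mean $M$ as above and let $u(A)$ be the family $u_\nu(A)=M[e^{-i\nu t}f_A(t)]$, $\nu\ne0$. Bessel's inequality gives
$$\sum_{\nu\neq0}\big(1-e^{-\nu^2/2\gamma^2}\big)^2|u_\nu(O)|^2\le F(O).$$
Letting $\gamma\to0$, we see that $u$ maps into $\ell^2(\mathbb R\setminus\{0\})$ with $\Lambda=\Phi$. Also $u_{-\nu}(A^\dagger)=\overline{u_\nu(A)}$. Then (16) shows that every ladder operator of nonzero frequency satisfies

$$|\mathrm{Tr}\,\rho B|^2\le4\Phi\,\|B\|_\varphi^2.\tag{17}$$

The functional $\varphi$ need not be a density operator. However, $B^\dagger B$ and $BB^\dagger$ lie in the von Neumann algebra of conserved operators. On this algebra $\varphi=\varphi_n+\varphi_s$, with both parts positive and $\varphi_n$ normal. Moreover, every nonzero projector dominates a nonzero projector annihilated by $\varphi_s$ ([3], theorems III.2.14 and III.3.8). By Zorn's lemma there are conserved projectors $e_i\uparrow1$ with $\varphi_s(e_i)=0$.

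Apply (17) to the ladder operators $e_iBe_i$. The singular part contributes nothing. These operators and their adjoints converge strongly to $B$ and $B^\dagger$, so (17) holds with $\varphi_n$ in place of $\varphi$. Finally, $\varphi_n$ is represented by a positive operator of trace at most one, which we enlarge to a density operator $\tau$. Hence $K\le4\Phi$.

For $\tau=\rho$ the operator in (9) is a contraction, and $O=(B+B^\dagger)/2$ has $F(O)=\kappa_\rho(\nu)^2/2$. Together with (15) this gives our main result:

**Theorem 2.** *For every Hamiltonian and every state,*

$$K/4\le\Phi\le K,\qquad\kappa_\rho^2/2\le\Phi\le\kappa_\rho.\tag{18}$$

*In particular, $F$ vanishes on all bounded observables if and only if, for every $\nu\ne0$, the kernel $\rho(x,x+\nu)$ vanishes for $\sigma$-almost every $x$.*

### D. The role of the spectrum.

i.- For a pure state, with $p=d\mu/d\sigma$, eq. (8) becomes

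$$\kappa_\rho(\nu)=\int\frac{2p(x)p(x+\nu)}{p(x)+p(x+\nu)}\,d\sigma(x).\tag{19}$$

So *a pure state decoheres for all bounded observables exactly when $\mu$ is singular to each of its nonzero translates.* For a mixed state the right side of (19) is an upper bound, by purification.

ii.- For pure point spectrum, apply (15) with $\tau=\rho$ to $O-(\rho_*|O)$:

$$\lim_{T\to\infty}\langle|f_O-(\rho_*|O)|^2\rangle_T\le\kappa_\rho\,\big[(\rho_*|O^2)-(\rho_*|O)^2\big].\tag{20}$$

The constant is optimal for each pair $(H,\rho)$, whatever the degeneracies of levels and gaps.

iii.- Let $P$ project on the absolutely continuous subspace, and let $w=\mathrm{Tr}\,\rho P$. Embed this subspace in $L^2(dx;\ell^2)$ and let $U_\nu$ be the translation by $\nu$. The contraction $B=PU_\nu P$ is a ladder operator, and $\mathrm{Tr}\,\rho B\to w$ as $\nu\to0$. Hence $\Phi\ge w^2/2$. For the systems of [1] a restriction on the observables is therefore unavoidable whenever the continuum is populated.

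## III. The decoherence time.

Let $\Pi$ be the spectral measure of $H$. Given a resolution $\delta>0$, put $I_x=[x-\delta/2,x+\delta/2)$, and now let $p(x)=\mu(I_x)/\delta$. The finite time analogues of $K$ are

$$K_\delta=\inf_q\sup_{|\nu|\ge2\delta}\int\frac{2p(y)p(y+\nu)}{q(y)+q(y+\nu)}\,dy,\qquad S_T=\sup_{k=0,1,\dots}2^{-k}\sqrt{K_{2^{-k}/T}},\tag{21}$$

where $q$ runs over probability densities. Taking $q=p$ shows that $K_\delta\le1$.

Purification and time evolution leave $\mu$ unchanged. So we take $\rho=|\psi\rangle\langle\psi|$ and use the interval $|t|\le T/2$. On this interval the root mean square of $t$ is $T/\sqrt{12}$.

### A. The upper bound.

Let $\phi_x=\Pi(I_x)\psi/\delta$. The Cauchy–Schwarz inequality gives $|\langle\phi_x,\xi\rangle|^2\le p(x)\|\Pi(I_x)\xi\|^2/\delta$. Hence, integrating where $p>0$,

$$\|\phi_x\|^2=\frac{p(x)}\delta,\qquad\int\frac{|\langle\phi_x,\xi\rangle|^2}{p(x)}\,dx\le\|\xi\|^2.\tag{22}$$

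In the $L^2$ sense, $\int e^{-ixt}\phi_x\,dx=g(t)e^{-iHt}\psi$, with $g(t)=\sin(\delta t/2)/(\delta t/2)$. By Plancherel's theorem,
$$c(\nu):=\frac1{2\pi}\int e^{-i\nu t}g(t)^2f_A(t)\,dt=\int\langle\phi_{y+\nu},A\phi_y\rangle\,dy .$$

Suppose that $A$ connects only energies at distance at least $3\delta$. Then $c(\nu)=0$ for $|\nu|<2\delta$. For the remaining $\nu$, the Cauchy–Schwarz inequality bounds $|c(\nu)|^2$ by the integral in (21) times
$$\int|\langle\phi_{y+\nu},A\phi_y\rangle|^2\,\frac{q(y)+q(y+\nu)}{2p(y)p(y+\nu)}\,dy .$$
By (22), the integral of this expression over $\nu$ is at most
$$\frac12\int\big(\|A\phi_y\|^2+\|A^\dagger\phi_y\|^2\big)\frac{q(y)}{p(y)}\,dy\le\frac{\|A\|^2}\delta .$$
Therefore

$$\frac1{2\pi}\int g^4|f_A|^2dt=\int|c|^2d\nu\le\frac{K_\delta\|A\|^2}{\delta}.\tag{23}$$

If moreover $A$ connects only energies at distance at most $12\delta$, then $c$ is supported in $2\delta\le|\nu|\le13\delta$. Using $f_A(0)=\int c\,d\nu$, and then replacing $A$ by $A(t)$, we get

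$$|f_A(t)|\le\sqrt{22K_\delta}\,\|A\|\quad\text{for all }t.\tag{24}$$

Now let $\|O\|\le1$. Cut the energy axis into consecutive blocks of length $3\delta$, with projectors $\Pi_i$, and put $O^\delta=\sum_{|i-j|\le1}\Pi_iO\Pi_j$. Then $\|O^\delta\|\le3$. The operator $O^\delta$ connects only distances up to $6\delta$, and $O-O^\delta$ only distances of at least $3\delta$. If $H_0$ assigns to each block its midpoint,
$$\|[H,O^\delta]\|\le\|[H_0,O^\delta]\|+2\|H-H_0\|\,\|O^\delta\|\le6\delta+9\delta=15\delta .$$

With $\delta_k=2^{-k}/T$ we decompose
$$O=(O-O^{\delta_0})+\sum_{k=1}^N(O^{\delta_{k-1}}-O^{\delta_k})+O^{\delta_N}$$
and bound the standard deviation in time of each mean value.

1.- The first term has norm at most 4. For $\delta=\delta_0$ we have $g^4\ge0.95$ on the interval. So (23) gives the bound $11\sqrt{K_{\delta_0}}$.

2.- The commutator of $H$ with the $k$-th term of the sum has norm at most $45\delta_k$, and (24) applies to it with $\delta=\delta_k$. This bounds the time derivative of the mean value. The standard deviation is at most
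$$45\delta_k\sqrt{22K_{\delta_k}}\;T/\sqrt{12}\le61\cdot2^{-k}\sqrt{K_{\delta_k}} .$$

3.- The mean value of the last term has Lipschitz constant at most $15\delta_N$, which tends to zero.

Thus

$$\Delta_T\le61\sum_{k\ge0}2^{-k}\sqrt{K_{2^{-k}/T}}.\tag{25}$$

Each summand is at most $\min(S_T,2^{-k})$, which gives the upper bound in (5).

### B. The lower bound.

Let $u(A)$ be $f_A$ minus its average, in $L^2$ of the normalized time interval. Eq. (16) holds with $\Lambda=\Delta_T^2$ and some state $\varphi$. On continuous compactly supported functions of $H$, this state is given by a measure $\pi$ of mass at most one.

Fix $0<\theta\le1$, $\delta=\theta/T$ and $|\nu|\ge2\delta$, and put $q(y)=\pi(I_y)/\delta$. Let $e_y=\phi_y/\|\phi_y\|$, or $e_y=0$ if $\phi_y=0$. For a bounded, compactly supported $a\ge0$, define
$$A=\frac1\delta\int a(y)\,|e_{y+\nu}\rangle\langle e_y|\,dy,\qquad b=\int a(y)\sqrt{p(y)p(y+\nu)}\,dy .$$
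From (22), $A^\dagger A\le\delta^{-1}\int a(y)^2\,\Pi(I_y)\,dy$. The same holds for $AA^\dagger$ with $I_{y+\nu}$. Hence
$$\|A\|_\varphi^2\le\tfrac12\int a(y)^2\,[q(y)+q(y+\nu)]\,dy .$$

On the other hand, $\langle e_y,e^{-iHt}\psi\rangle=\mu(I_y)^{-1/2}\int_{I_y}e^{-ixt}d\mu(x)$. So $f_A(t)$ is the integral of $e^{i\lambda t}$ against a positive measure of mass $b$ supported in $|\lambda-\nu|\le\delta$. Its imaginary part is odd, and therefore has zero average. It differs from $b\sin\nu t$ by at most $b\delta|t|$.

For $z\ge2\theta$ we have $1-(\sin z)/z\ge8\theta^2/15$. This follows from Taylor's formula at $z=2\theta$, monotonicity up to $\pi$, and the bound $1-1/\pi$ beyond $\pi$. So the mean square of $\sin\nu t$ is at least $4\theta^2/15$, and
$$\|u(A)\|\ge b\,\theta\big(\sqrt{4/15}-1/\sqrt{12}\big)\ge b\,\theta/5 .$$
Inserting both estimates in (16),
$$b^2\le\frac{100\,\Delta_T^2}{\theta^2}\cdot\frac12\int a(y)^2\,[q(y)+q(y+\nu)]\,dy .$$
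Optimizing over $a$ bounds the integral in (21) by $100\Delta_T^2/\theta^2$. The function $q$ does not depend on $\nu$, and it can be enlarged to a probability density. Hence $\theta\sqrt{K_{\theta/T}}\le10\Delta_T$, and we conclude:

**Theorem 3.** *For every Hamiltonian, every state and every $T>0$, eq. (25) and the upper bound in (5) hold. For pure states the lower bound in (5) also holds. In particular, for a pure state, $\Delta_T\to0$ as $T\to\infty$ if and only if $K_\delta\to0$ as $\delta\to0$.*

## IV. Comments and conclusions.

### A. The Wigner function.

The classical limit of [1] is formulated with Wigner functions. For $N$ degrees of freedom, $\rho^W(q,p,t)$ is $(\pi\hbar)^{-N}$ times the mean value of the reflection about the point $(q,p)$ [5]. This observable has norm one and is not compact. Our upper bounds therefore control the time fluctuations of the Wigner function at each point, without smoothing in phase space. We make no claim about its positivity or about the limit $\hbar\to0$.

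### B. Final conclusion.

Decoherence of all bounded observables is governed by the overlap of the state with its translates in energy. The pointer basis enters quantitatively, since it gives the optimal constant in (15).

The statements concern time means, as recurrences require when the spectrum is arbitrary. We have not shown that the factor 4 or the logarithm is necessary, and the finite time lower bound is not proved for mixed states.

## Appendix A: Comparison with the literature.

i.- The theory of [1] was given an algebraic form in [6], still with restricted observables. Schlosshauer [7] found that it fails for general observables in a spin bath. Theorem 2 decides the question for every system.

ii.- For discrete spectrum, the closest results are the equilibration bounds that began with [8]. Let $p_E$ be the level populations, $p_{(2)}$ the second largest of them, $d_{\rm eff}^{-1}=\sum_Ep_E^2$, and $D_G$ the largest degeneracy of a nonzero gap. As $T\to\infty$, the estimates of Short and Farrelly [9] and of Reimann and Kastner [10] give, respectively,
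$$\Phi\le D_G/d_{\rm eff},\qquad\Phi\le3D_G\,p_{(2)} .$$
These remain the general estimates used in recent work [11]. They are sufficient conditions only. By (18), no valid bound on $\Phi$ can be smaller than $K/4$, and both of these follow from particular choices of $\tau$.

With $\tau=\rho$, eq. (19) has at most $D_G$ nonzero terms, each at most $2p_{(2)}$. So $K\le2D_Gp_{(2)}$.

For the other bound take $\tau=d_{\rm eff}\sum_Ep_EP_E\rho P_E$, where the $P_E$ are the eigenprojectors. For a ladder operator put
$$z_E=\mathrm{Tr}\,\rho P_{E+\nu}BP_E,\qquad a_E^2=\mathrm{Tr}\,P_E\rho P_EB^\dagger B,\qquad b_E^2=\mathrm{Tr}\,P_E\rho P_EBB^\dagger .$$
Then $|z_E|\le\sqrt{p_{E+\nu}}\,a_E$ and $|z_E|\le\sqrt{p_E}\,b_{E+\nu}$, so $|z_E|^2\le\frac12(p_Ea_E^2+p_{E+\nu}b_{E+\nu}^2)$. At most $D_G$ of the $z_E$ are nonzero. Hence $|\sum_Ez_E|^2\le D_G\|B\|_\tau^2/d_{\rm eff}$, and $K\le D_G/d_{\rm eff}$.

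iii.- The gain can be exponential. Take $n$ non-interacting systems, each with an even number $d\ge4$ of levels, and let all $nd$ energies be rationally independent. Take a pure product state in which half the levels of each factor have population $3/(2d)$ and the others $1/(2d)$. Then $D_G=d^{n-1}$, and the two earlier bounds are $(5/4)^n/d$ and $3(3/2)^n/d$. Both diverge with $n$.

A nonzero gap fixes which factors change level, and between which levels. In (19) the other factors sum to one, leaving the harmonic mean of two products of populations. Thus $\Phi\le\kappa_\rho=3/(2d)$ for every $n$.

iv.- The comparison with the finite time average, as in (3), is proposed in the discussion of [9] and left there for future work. Acevedo and Falcó [12] obtain finite time estimates for continuous spectrum. Vikram [13] gives a sufficient condition for macroscopic observables in most states of an ensemble. Ćwikliński [14] obtains two-sided bounds, in terms of local autocorrelations, for a subsystem coupled to a maximally mixed bath. Theorem 3 concerns an arbitrary given pure state and all bounded observables, and it uses only $\mu$.

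v.- Several tools are borrowed. The decomposition by Bohr frequency is the decomposition into modes of asymmetry of [15]. The weight $2/(\tau_r+\tau_s')$ is that of the quantum Fisher metric [16]. The bounded optimizer in (9) is an instance of Sakai's linear Radon–Nikodym theorem [17]. Grothendieck inequalities have been combined with a symmetry in other problems, for example in [18]. Uncountable sets that meet each of their translates in at most one point, like the one below, are also known [19].

## Appendix B: An example of complete decoherence.

Number the dyadic intervals of $[0,1)$ as $J_n=[i2^{-j},(i+1)2^{-j})$, where $n=2^j+i$ and $0\le i<2^j$. We call $j$ the level of $J_n$. On $L^2[0,1)$ let $H$ be the multiplication by
$$E(\xi)=\sum_{n\ge1}10^{-n}\,\mathbf 1_{J_n}(\xi).$$
This function is injective and its range has Lebesgue measure zero. So $H$ has purely singular continuous spectrum. Let $\rho$ be any state, and let $w(\xi)$ be its probability density in $\xi$.

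Fix $\delta\le1/100$ and $|\nu|\ge2\delta$. Let $N$ be the largest integer with $\frac79\,10^{-N}>2\delta$, and let $j$ be the largest integer with $2^{j+1}-1\le N$. Consider the pairs $(\xi,\xi')$ such that
$$|E(\xi')-E(\xi)-\nu|\le\delta,$$
and write $E(\xi')-E(\xi)=\sum_nd_n10^{-n}$, with $d_n=\mathbf 1_{J_n}(\xi')-\mathbf 1_{J_n}(\xi)$.

Two such sums whose digits first differ at place $n$ are at least $\frac79\,10^{-n}$ apart. So all our pairs share $d_1,\dots,d_N$. Moreover,
$$|E(\xi')-E(\xi)|\ge\delta\ge\tfrac7{18}\,10^{-N-1},$$
so the first nonzero digit has an index $n\le N+1$. This index is then the same for all pairs. There are two cases.

1.- If $J_n$ has level at most $j$, then $\xi$ and $\xi'$ lie in different intervals of level $j$. The one containing $\xi$ is marked by a digit $-1$ among the first $N$.

2.- If $J_n$ has level greater than $j$, then both points lie in the parent of $J_n$.

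In either case $\xi$ is confined to a single interval $J$ of level $j$. With $q=p$, the integral in (21) is at most $2\int_{p(y+\nu)>0}p(y)\,dy$, and this is at most $2\int_Jw$. Therefore
$$K_\delta\le2\max_{J\text{ of level }j}\int_Jw(\xi)\,d\xi\longrightarrow0\qquad(\delta\to0).$$

The same digit argument shows that $E(\xi')-E(\xi)=\nu\ne0$ has at most one solution. As $\mu$ has no atoms, it is singular to all its nonzero translates. Theorems 2 and 3 now give:

*For this Hamiltonian every state has $\Phi=0$ and $\Delta_T\to0$. Decoherence in the mean holds for all bounded observables, uniformly on their unit ball.*

For $w=1$ we have $K_\delta\le2^{1-j}\le8/(N+2)\le8/\log_{10}(1/\delta)$. Then (25) gives
$$\Delta_T\le346\,(\log_{10}T)^{-1/2},\qquad T\ge100 .$$

A power law is impossible for any continuous $\mu$. Indeed,
$$\|\langle\rho(t)\rangle_{2T}-\langle\rho(t)\rangle_T\|_1\le\Delta_{2T}.$$
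If $\sum_k\Delta_{2^k}$ were finite, the averages over $[0,2^k]$ would converge to a stationary density operator with energy distribution $\mu$. This is excluded by remark ii of the introduction.
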